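\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\im}{\mathrm i}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\dual}[2]{\langle\,#1,\,#2\,\rangle}
\newcommand{\OP}{\operatorname{OP}}
\newcommand{\OPT}{\widetilde{\operatorname{OP}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\singsupp}{\operatorname{sing\,supp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Support rules for type $1,1$-operators]{The spectral support rule for
type 1,1-operators\\ proved by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
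\keywords{Pseudo-differential operators of type $1,1$, spectral support rule,
pseudo-local property, superoscillations}

\begin{document}

\begin{abstract}
This paper gives a short proof of Johnsen's spectral support rule for
pseudo-differential operators of type $1,1$, in its full generality. The
modulated operators are transposed onto the test function, which then turns out
to vanish near the spectrum of the argument. Hence the argument is never
approximated, and no products of distributions occur. The pseudo-local property,
the ordinary support rule and the extended kernel formula are also reproved,
with convergence of symbols in place of regular convergence. Finally a
superoscillating sequence shows that the hypothesis of temperate convergence in
the spectral support rule cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Operators of type $1,1$ differ from the usual pseudo-differential operators in
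that they need not extend continuously to the temperate distributions. Their
symbols form the classes $S^d_{1,1}$, $d\in\R$, of functions
$a\in C^\infty(\Rn\times\Rn)$ with
\begin{equation}\label{symbol-eq}
  |\partial_\eta^\alpha\partial_x^\beta a(x,\eta)|
  \le C_{\alpha,\beta}\ang{\eta}^{d-|\alpha|+|\beta|},
  \qquad \ang{\eta}=(1+|\eta|^2)^{1/2},
\end{equation}
and on the Schwartz space $\cS(\Rn)$ they act by
\begin{equation}\label{OP-eq}
  \OP(a)u(x)=(2\pi)^{-n}\int e^{\im x\cdot\eta}a(x,\eta)\hat u(\eta)\,d\eta .
\end{equation}

A definition beyond $\cS$ was given by J.~Johnsen~\cite{J08}. Call
$\psi\in C_0^\infty(\Rn)$ a \emph{modulation function} if $\psi=1$ near the
origin, and put
\begin{equation}\label{am-eq}
  a_m(x,\eta)=\psi(2^{-m}\eta)\,\psi(2^{-m}D_x)a(x,\eta),
  \qquad A_m=\OP(a_m).
\end{equation}
These symbols have order $-\infty$, so $A_m$ is defined on all of $\cS'$. (In
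\cite{J08}, $A_mu$ is written $a^m(x,D)u^m$.) The operator $A=a(x,D)$ is then
given by \emph{vanishing frequency modulation},
\begin{equation}\label{def-eq}
  Au=\lim_{m\to\infty}A_mu\quad\text{in }\cD'(\Rn).
\end{equation}
Its domain $D(A)$ is the set of $u\in\cS'$ for which every modulation function
gives a limit, and the same one.

The main theorem of \cite{J08} on these operators is the \emph{spectral support
rule}, Theorem~8.4 there. With $\hat a=\cF_{x\to\xi}a$ it states that
\begin{gather}
  \supp\cF(Au)\subset\overline{\Xi},\label{rule-eq}\\
  \Xi=\bigl\{\,\xi+\eta\bigm|(\xi,\eta)\in\supp\hat a,\
        \eta\in\supp\hat u\,\bigr\},\label{Xi-eq}
\end{gather}
provided the limit \eqref{def-eq} is attained in $\cS'$ for some $\psi$.

The aim here is to derive \eqref{rule-eq} directly from the definitions; cf
Theorem~\ref{spectral-thm}. In brief, every $\varphi\in C_0^\infty(\Rn)$ gives
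\begin{equation}\label{idea-eq}
  \dual{\cF A_mu}{\varphi}=\dual{\hat u}{w_m},\qquad
  w_m(\eta)=(2\pi)^{-n}\int e^{\im x\cdot\eta}a_m(x,\eta)\hat\varphi(x)\,dx .
\end{equation}
Here $w_m$ is an ordinary test function, and it vanishes near $\supp\hat u$ when
$\supp\varphi$ does not meet $\Xi$. So the left-hand side is $0$ for every $m$.

The other principal results of \cite{J08} are obtained at full strength as well.
They are the maximality of the definition (Theorem~\ref{max-thm}), the
pseudo-local property (Theorem~\ref{psloc-thm}), and the support rule with the
extended kernel formula (Theorem~\ref{kernel-thm}). Only elementary distribution
theory is assumed, as found in \cite{H}.

\subsection{On the known proofs}

For $\hat u\in\cE'$ the rule \eqref{rule-eq} goes back to
J.~Johnsen~\cite{J04,J05}. The case $u\in\cS$ was also treated by
G.~M\'etivier~\cite[Prop.~4.2.8]{Met}, as noted in \cite{J16}.

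The general rule was proved in \cite{J08} by pairing the kernel of
$\cF A\cF^{-1}$ with the distribution $\varphi\otimes\hat u$. That proof uses an
extension of the duality to pairs of distributions, the Regular Convergence
Lemma, and a theorem that the extended duality is stable under regular
convergence. It also draws on a separate extension of $A$ to $\cF^{-1}\cE'$ and
on the consistency of this with \eqref{def-eq}. (None of these enters the proof
of Theorem~\ref{spectral-thm}.)

Later J.~Johnsen~\cite[App.~B]{J16} gave a much easier proof for
$\hat u\in\cE'$, which is the closest predecessor of the present one. There the
supports of the kernel and of $\varphi\otimes\hat u$ are shown to have positive
distance, so that they stay disjoint when $\hat u$ is mollified. The kernel
formula is applied to the mollifications, and a limit is taken. This is done for
classical symbols, to which the type $1,1$ case is reduced. (Disjointness of
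supports is the reason for the rule below too. But by \eqref{idea-eq} all
$u\in\cS'$ are covered at once, without the kernel, the distance estimate, the
mollification or a reduction to compact spectra.)

The pseudo-local property was stated by C.~Parenti and L.~Rodino~\cite{PaRo} and
proved in \cite[Thm.~6.4]{J08}. The essential step is that the kernels of the
$A_m$ converge in $\cS$ when cut off away from the diagonal. This is deduced in
\cite[Sect.~6]{J08} from a convolution formula for the kernels and a version of
the Regular Convergence Lemma for the Schwartz topology; cf also
\cite[Rem.~2.2]{J16}. (Below it results at once from $a_m\to a$, because the
constants in the classical kernel estimate are seminorms of the symbol.)

At the end of \cite[Sect.~8]{J08} it was left open whether convergence in $\cS'$
is needed for \eqref{rule-eq}, or whether $Au\in\cS'$ is enough. (It is not
enough; cf Proposition~\ref{cex-prop}, which seems to be new.)

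\subsection{Remarks on the method}

A type $1,1$-operator may be discontinuous in $u$, but the expressions that
define it are continuous in the symbol. Therefore $u$ is kept fixed throughout,
and the limits are taken in spaces of symbols or test functions.

Section~\ref{prep-sect} contains the transposition formula and the convergence
of the $a_m$. The spectral support rule is proved in
Section~\ref{spectral-sect}, independently of all that follows it.
Section~\ref{kernel-sect} deals with singular supports and supports, and
Section~\ref{cex-sect} with the counter-example.

\section{Notation and preparations}\label{prep-sect}

The bracket $\dual{\cdot}{\cdot}$ is bilinear, and
$\cF u(\eta)=\hat u(\eta)=\int e^{-\im x\cdot\eta}u(x)\,dx$. The least constants
in \eqref{symbol-eq} are the seminorms of $S^d_{1,1}$. The union and the
intersection of these spaces are written $S^\infty_{1,1}$ and $S^{-\infty}$, and
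$C^\infty_{\mathrm b}$ consists of the smooth functions that are bounded with all
their derivatives.

For $b\in S^\infty_{1,1}$ and $v\in\cS$ let
\begin{equation}\label{T-eq}
  T_bv(\eta)=(2\pi)^{-n}\int e^{\im x\cdot\eta}b(x,\eta)v(x)\,dx .
\end{equation}
By differentiation under the integral sign, $(b,v)\mapsto T_bv$ is continuous
\begin{equation}\label{Tcont-eq}
  S^d_{1,1}\times\cS\to C^\infty(\Rn)
  \qquad\text{and}\qquad S^{-\infty}\times\cS\to\cS .
\end{equation}
For $u\in\cS$, Fubini's theorem gives
\begin{equation}\label{transp-eq}
  \dual{\OP(b)u}{v}=\dual{\hat u}{T_bv}.
\end{equation}
When $b\in S^{-\infty}$ the right-hand side is defined and weakly continuous for
$u\in\cS'$. So \eqref{transp-eq} is then the usual definition of $\OP(b)$ on
$\cS'$.

With $\check\psi=\cF^{-1}\psi$, the symbol in \eqref{am-eq} has the two
descriptions
\begin{align}
  \hat a_m(\xi,\eta)&=\psi(2^{-m}\xi)\psi(2^{-m}\eta)\hat a(\xi,\eta),
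  \label{amhat-eq}\\
  a_m(x,\eta)&=\psi(2^{-m}\eta)\int\check\psi(y)a(x-2^{-m}y,\eta)\,dy .
  \label{amconv-eq}
\end{align}
By the latter, $a_m$ is in $C^\infty_{\mathrm b}$ and vanishes for large
$|\eta|$, so $a_m\in S^{-\infty}$. The following routine estimate is
\cite[Lem.~2.1]{J08}; the proof is included for completeness.

\begin{lem}\label{am-lem}
If $a\in S^d_{1,1}$, then $a_m\to a$ in $S^{d+1}_{1,1}$. In particular
$a_m\to a$ in $S^{-\infty}$ if $a\in S^{-\infty}$.
\end{lem}

\begin{proof}
Let $a^m$ denote the integral in \eqref{amconv-eq}. The $a^m$ are bounded in
$S^d_{1,1}$, and since $\int\check\psi\,dy=1$, the mean value theorem gives
$a^m-a=O(2^{-m})$ in $S^{d+1}_{1,1}$. The functions $\psi(2^{-m}\eta)-1$ are
bounded in $S^0_{1,1}$ and vanish unless $|\eta|\ge c2^m$, so they are
$O(2^{-m})$ in $S^1_{1,1}$. Now write
$a_m-a=(\psi(2^{-m}\eta)-1)a^m+(a^m-a)$.
\end{proof}

By the lemma and \eqref{OP-eq}, $A_mu\to\OP(a)u$ uniformly when $u\in\cS$. Hence
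$A$ extends \eqref{OP-eq}, and $Au$ is smooth for such $u$. The characterisation
in \cite[Thm.~5.9]{J08} also follows, though it is not used in the sequel.

\begin{thm}\label{max-thm}
Consider maps $\OPT$ that assign to each $a\in S^\infty_{1,1}$ a linear operator
from a subspace of $\cS'$ to $\cD'$, such that
\begin{itemize}
\item[(i)] $\OPT(b)=\OP(b)$, with domain $\cS'$, for $b\in S^{-\infty}$;
\item[(ii)] $\OPT(a_m)u\to\OPT(a)u$ in $\cD'$ for all $u\in D(\OPT(a))$ and all
modulation functions.
\end{itemize}
Then $a\mapsto a(x,D)$ is such a map, and $\OPT(a)\subset a(x,D)$ for every
other.
\end{thm}

\begin{proof}
If $b\in S^{-\infty}$, then $T_{b_m}v\to T_bv$ in $\cS$ by Lemma~\ref{am-lem}
and \eqref{Tcont-eq}. So \eqref{transp-eq} gives (i) for $b(x,D)$. Given (i),
condition (ii) just says that $\OPT(a)$ is a restriction of the operator
\eqref{def-eq}.
\end{proof}

\section{The spectral support rule}\label{spectral-sect}

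The inclusion in the main theorem needs only the formulae \eqref{transp-eq} and
\eqref{amhat-eq}.

\begin{thm}[The spectral support rule]\label{spectral-thm}
Let $a\in S^\infty_{1,1}$, $A=a(x,D)$ and $u\in D(A)$. If $A_mu\to Au$ in $\cS'$
for some modulation function, then
\[
  \supp\cF(Au)\subset\overline{\Xi},\qquad
  \Xi=\bigl\{\,\xi+\eta\bigm|(\xi,\eta)\in\supp\hat a,\
        \eta\in\supp\hat u\,\bigr\}.
\]
Every $u\in\cF^{-1}\cE'$ satisfies the hypotheses, and then $\Xi$ is closed.
\end{thm}

\begin{proof}
Given $\varphi\in C_0^\infty(\Rn\setminus\overline\Xi)$, let
\[
  \Omega=\bigl\{\,\eta\bigm|(\zeta-\eta,\eta)\notin\supp\hat a
         \text{ for all }\zeta\in\supp\varphi\,\bigr\}.
\]
This set is open as $\supp\varphi$ is compact, and it contains $\supp\hat u$ by
the definition of $\Xi$. For $\chi\in C_0^\infty(\Omega)$ the test function
$\varphi(\xi+\eta)\chi(\eta)$ is supported outside $\supp\hat a$, hence outside
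$\supp\hat a_m$. Its Fourier transform in $\xi$ is
$e^{\im x\cdot\eta}\hat\varphi(x)\chi(\eta)$, so
\[
  0=\dual{\hat a_m}{\varphi(\xi+\eta)\chi(\eta)}
   =(2\pi)^n\int\chi(\eta)\,T_{a_m}\hat\varphi(\eta)\,d\eta .
\]
Thus $T_{a_m}\hat\varphi\in C_0^\infty(\Rn)$ vanishes in the neighbourhood
$\Omega$ of $\supp\hat u$. By \eqref{transp-eq},
\[
  \dual{\cF Au}{\varphi}=\lim_m\dual{A_mu}{\hat\varphi}
  =\lim_m\dual{\hat u}{T_{a_m}\hat\varphi}=0,
\]
which proves the inclusion.

Now let $\hat u\in\cE'$. For $v\in\cS$ one has $T_{a_m}v\to T_av$ in $C^\infty$
by Lemma~\ref{am-lem} and \eqref{Tcont-eq}. So for every $\psi$ the $A_mu$
converge in $\cS'$ to the distribution $v\mapsto\dual{\hat u}{T_av}$. Finally, if
points $\xi_k+\eta_k$ as in \eqref{Xi-eq} tend to $\zeta$, a subsequence of
$(\eta_k)$ tends to some $\eta\in\supp\hat u$. Then
$(\zeta-\eta,\eta)\in\supp\hat a$, so $\zeta\in\Xi$.
\end{proof}

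\begin{rem}
For a classical symbol $a\in S^d_{1,0}$, integration by parts with
$\ang{\eta}^{-2}(1-\Delta_x)$ shows that $T_a$ is continuous on $\cS$. Then
\eqref{transp-eq} holds with $b=a$ for all $u\in\cS'$, and the proof applies with
$a$ in place of $a_m$. This gives \eqref{rule-eq} for every $u\in\cS'$, which is
\cite[Thm.~8.2]{J08}. Here, and again below, it is used that a temperate
distribution annihilates each Schwartz function whose support is disjoint from
its own; this is seen by cutting the function off at infinity.
\end{rem}

\section{Kernels, smoothness and supports}\label{kernel-sect}

For a symbol $b$ put $K_b(x,y)=(\cF^{-1}_{\eta\to z}b)(x,x-y)$, so that
$\dual{\OP(b)u}{v}=\dual{K_b}{v\otimes u}$ for $u,v\in\cS$. The map
$b\mapsto K_b$ is an automorphism of both $\cS(\R^{2n})$ and $\cS'(\R^{2n})$, and
it commutes with multiplication by functions of $x$. For short, $K=K_a$ and
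$K_m=K_{a_m}$.

Recall that for $u\in\cS'$ the map $G\mapsto\dual{u}{G(x,\cdot)}$ is continuous
$\cS(\R^{2n})\to\cS(\Rn)$, and that the integral of this function of $x$ is
$\dual{1\otimes u}{G}=\dual{u}{\int G(x,\cdot)\,dx}$. If $b\in S^{-\infty}$ and
$v\in C_0^\infty$, then $G=v(x)K_b$ is in $\cS(\R^{2n})$, with
$\int G(x,\cdot)\,dx=\cF T_bv$. So \eqref{transp-eq} takes the familiar form
\begin{equation}\label{point-eq}
  \OP(b)u(x)=\dual{u}{K_b(x,\cdot)},\qquad b\in S^{-\infty},\ u\in\cS'.
\end{equation}

\subsection{The pseudo-local property}

The next lemma is the classical estimate of the kernel off the diagonal, cf
\cite[Ch.~VI--VII]{Ste} or \cite[Lem.~4.3]{J08}, read as a statement of
continuity in the symbol.

\begin{lem}\label{off-lem}
If $\theta\in C_0^\infty(\Rn)$ and $\chi\in C^\infty_{\mathrm b}(\Rn)$ have
disjoint supports, then $b\mapsto(\theta\otimes\chi)K_b$ is continuous
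$S^d_{1,1}\to\cS(\R^{2n})$ for every $d$. In particular $\singsupp K_b$ lies in
the diagonal.
\end{lem}

\begin{proof}
Given an integer $l\ge0$, take an integer $N$ with $2N>|d|+n+l$. Then
\[
  |x-y|^{2N}K_b(x,y)
  =(2\pi)^{-n}\int e^{\im(x-y)\cdot\eta}(-\Delta_\eta)^Nb(x,\eta)\,d\eta .
\]
A derivative in $x$ or $y$ raises the order of the integrand by at most $1$, so
the derivatives of order $\le l$ of the integral are bounded by a seminorm of
$b$. On $\supp\theta\times\supp\chi$ one has $|x-y|\ge c(1+|x|+|y|)$, so all
derivatives of $\theta(x)\chi(y)|x-y|^{-2N}$ are $O((1+|x|+|y|)^{-l})$. The claim
follows from Leibniz' rule.
\end{proof}

The usual splitting of $u$ now gives \cite[Thm.~6.4]{J08}.

\begin{thm}\label{psloc-thm}
If $a\in S^\infty_{1,1}$ and $A=a(x,D)$, then $\singsupp Au\subset\singsupp u$
for all $u\in D(A)$.
\end{thm}

\begin{proof}
Let $\theta,\chi_0\in C_0^\infty(\Rn\setminus\singsupp u)$ with $\chi_0=1$ near
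$\supp\theta$, and set $f=\theta\otimes(1-\chi_0)$. By \eqref{point-eq},
\[
  \theta A_mu=\theta A_m(\chi_0u)+\dual{u}{(fK_m)(x,\cdot)} .
\]
Here $\chi_0u\in\cS$, and $fK_m\to fK$ in $\cS(\R^{2n})$ by Lemmas~\ref{am-lem}
and \ref{off-lem}. Therefore
\begin{equation}\label{local-eq}
  \theta Au=\theta A(\chi_0u)+\dual{u}{(fK)(x,\cdot)},
\end{equation}
and both terms on the right are smooth.
\end{proof}

\subsection{The support rule and the kernel formula}

The derivation of \eqref{local-eq} used only that $\chi_0u\in\cS$ and that
$fK_m\to fK$ in $\cS$. The latter remains true at points of the diagonal where
$K$ is smooth:

\begin{lem}\label{diag-lem}
Let $a\in S^d_{1,1}$ and $f=\theta\otimes\chi$, where
$\theta\in C_0^\infty(\Rn)$ and $\chi\in C^\infty_{\mathrm b}(\Rn)$. If
$\supp f\cap\singsupp K=\emptyset$, then $fK_m\to fK$ in $\cS(\R^{2n})$.
\end{lem}

\begin{proof}
By a partition of unity it suffices to prove the claim with $\theta$ replaced by
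functions supported sufficiently near a given $x_0\in\supp\theta$. If
$x_0\notin\supp\chi$, Lemmas~\ref{am-lem} and \ref{off-lem} apply.

Otherwise $K$ is smooth on $B\times B$ for an open ball $B\ni x_0$. Take
$\kappa,\kappa_1\in C_0^\infty(B)$ and $r>0$ such that $\kappa=1$ for
$|x-x_0|\le2r$ and $\kappa_1=1$ near $\supp\kappa$. By Lemma~\ref{off-lem},
\[
  K_{\kappa a}=(\kappa\otimes\kappa_1)K+(\kappa\otimes(1-\kappa_1))K
  \in\cS(\R^{2n}).
\]
Hence $\kappa(x)a\in\cS(\R^{2n})$, and so $(\kappa a)_m\to\kappa a$ in
$S^{-\infty}$. For the remainder $b=(1-\kappa(x))a$ and $|x-x_0|<r$, formula
\eqref{amconv-eq} gives
\[
  |\partial_\eta^\alpha\partial_x^\beta b_m(x,\eta)|
  \le C\ang{\eta}^{d+|\beta|}\int_{|y|\ge r2^m}|\check\psi(y)|\,dy .
\]
The integral is $O(2^{-mN})$ for every $N$, while $\ang{\eta}=O(2^m)$ on
$\supp b_m$. So if $\theta$ is supported in $|x-x_0|<r$, then $\theta b_m\to0$
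and hence $\theta a_m\to\theta a$ in $\cS(\R^{2n})$. This means that
$\theta(x)K_m\to\theta(x)K$ in $\cS(\R^{2n})$, and it remains to multiply by
$\chi(y)$.
\end{proof}

Two distributions $U$, $V$ with disjoint singular supports have a product $UV$,
since locally one factor is smooth. If moreover $\supp U\cap\supp V$ is compact,
$\dual{U}{V}$ stands for $\dual{UV}{1}$. This notation is needed only for the
last part of the next result, which is \cite[Thm.~8.1]{J08}.

\begin{thm}\label{kernel-thm}
Let $a\in S^\infty_{1,1}$, $A=a(x,D)$ and $u\in D(A)$. Then $\supp Au$ is
contained in the closure of
\[
  \supp K\circ\supp u
  =\{\,x\mid(x,y)\in\supp K\text{ for some }y\in\supp u\,\}.
\]
Moreover, $\dual{Au}{\theta}=\dual{K}{\theta\otimes u}$ for every
$\theta\in C_0^\infty(\Rn)$ such that $K$ and $\theta\otimes u$ have disjoint
singular supports and $\supp K\cap\supp(\theta\otimes u)$ is compact.
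\end{thm}

\begin{proof}
Let $\theta\in C_0^\infty$ be such that $\singsupp K$ does not meet
$\singsupp(\theta\otimes u)=\supp\theta\times\singsupp u$. Then one can take
$\chi_0\in C_0^\infty(\Rn\setminus\singsupp u)$ equal to $1$ near the compact set
$\{\,x\in\supp\theta\mid(x,x)\in\singsupp K\,\}$. Lemma~\ref{diag-lem} applies to
$f=\theta\otimes(1-\chi_0)$, so \eqref{local-eq} holds. Integration in $x$ gives
\begin{equation}\label{pair-eq}
  \dual{Au}{\theta}=\dual{K}{\theta\otimes\chi_0u}+\dual{1\otimes u}{fK}.
\end{equation}

If $\supp\theta$ does not meet $\supp K\circ\supp u$, then $\supp K$ does not
meet $\supp\theta\times\supp u$. So \eqref{pair-eq} is valid, and in both
brackets on the right the entries have disjoint supports. Hence
$\dual{Au}{\theta}=0$, which is the support rule.

For the last claim, note that
\[
  K\cdot(\theta\otimes u)=(\theta\otimes\chi_0u)K+(fK)(1\otimes u).
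\]
This is clear where $K$ is smooth, and it holds near $\singsupp K$ because $f=0$
there. Test it against $\psi(2^{-k}x)\psi(2^{-k}y)$ and let $k\to\infty$. The
left-hand side gives $\dual{K}{\theta\otimes u}$, and the right-hand side gives
that of \eqref{pair-eq}.
\end{proof}

\section{Necessity of temperate convergence}\label{cex-sect}

Convergence in $\cS'$ entered the proof of Theorem~\ref{spectral-thm} because
$\hat\varphi$ does not have compact support. Limits in $\cD'$ can indeed create
new frequencies. A well-known example is the superoscillating sequence of
Y.~Aharonov and his collaborators, cf \cite{ACSST},
\[
  P_j(x)=\Bigl(\cos\frac{x_1}{j}+\frac{3\im}{2}\sin\frac{x_1}{j}\Bigr)^j
  =\Bigl(\frac54e^{\im x_1/j}-\frac14e^{-\im x_1/j}\Bigr)^j,\qquad j\ge1 .
\]
The first expression shows that $P_j\to e^{3\im x_1/2}$ locally uniformly. With
$P_0=0$, the second gives finite sums
\begin{equation}\label{gj-eq}
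  P_j-P_{j-1}=\sum_{|\lambda|\le1}c_{j,\lambda}e^{\im\lambda x_1},
  \qquad\sum_\lambda|c_{j,\lambda}|\le2\,(3/2)^j .
\end{equation}
These differences can be used as coefficients in the symbol of
C.~H.~Ching~\cite{Chi}:

\begin{prop}\label{cex-prop}
For every $n\ge1$ there are $a\in S^1_{1,1}$ and $u\in D(a(x,D))$ such that
$a(x,D)u\in\cS'$, but $\supp\cF(a(x,D)u)\not\subset\overline\Xi$.
\end{prop}

\begin{proof}
Let $\omega=(1,0,\dots,0)$, and take $\chi\in C_0^\infty(\Rn)$ supported in
$\frac34<|\eta|<\frac54$ with $\chi(\omega)=1$. Set
\[
  a(x,\eta)=\sum_{j=1}^\infty(P_j-P_{j-1})(x)\,e^{-\im2^jx_1}\chi(2^{-j}\eta),
  \qquad \hat u=(2\pi)^n\sum_{j=1}^\infty\delta_{2^j\omega}.
\]
The terms of $a$ have disjoint supports in $\eta$, so \eqref{gj-eq} gives
$a\in S^1_{1,1}$. If $(\xi,2^j\omega)\in\supp\hat a$, then
$\xi=(\lambda-2^j)\omega$ with $|\lambda|\le1$. Hence $\overline\Xi$ lies in the
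closed unit ball.

Given a modulation function $\psi$, choose an integer $h\ge1$ such that $\psi=1$
for $|\xi|\le2^{-h}$ and $\psi=0$ for $|\xi|\ge2^h$. By \eqref{transp-eq},
\[
  A_mu(x)=\sum_{j\ge1}e^{\im2^jx_1}a_m(x,2^j\omega)
  =\sum_{j=1}^{m+h}\psi(2^{j-m}\omega)\sum_\lambda
   \psi\bigl(2^{-m}(\lambda-2^j)\omega\bigr)c_{j,\lambda}e^{\im\lambda x_1}.
\]
Replace the inner factor $\psi(2^{-m}(\lambda-2^j)\omega)$ by
$\psi(-2^{j-m}\omega)$. By \eqref{gj-eq} this changes the sum by
$O(2^{-m}(3/2)^m)$, uniformly in $x$. The numbers
$s_k=\psi(2^k\omega)\psi(-2^k\omega)$ equal $1$ for $k\le-h$ and $0$ for
$k\ge h$, so for $m>h$ summation by parts gives
\[
  A_mu=\sum_{j\ge1}s_{j-m}(P_j-P_{j-1})+O\bigl((\tfrac34)^m\bigr)
  =\sum_{k=-h}^{h-1}(s_k-s_{k+1})P_{m+k}+O\bigl((\tfrac34)^m\bigr).
\]
The coefficients $s_k-s_{k+1}$ have sum $1$. Thus $A_mu\to e^{3\im x_1/2}$
locally uniformly for every $\psi$. Hence $u\in D(a(x,D))$, and $a(x,D)u$ is a
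bounded function whose spectrum is the point
$\frac32\omega\notin\overline\Xi$.
\end{proof}

\end{document}
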